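\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage{url,hyperref}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\ric}{\mathrm{Ric}}
\newcommand{\pd}{\partial}
\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\sk}{\smallskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\begin{document}

\title[Asymptotics via the heat kernel]
{Unique asymptotics of ancient compact solutions to the 3-dimensional Ricci flow\\ via the heat kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Angenent, Daskalopoulos and Sesum which describes, as $t\to-\infty$, the non-round ancient Ricci flows on $S^3$ with rotational and reflection symmetry. The squared radius, extended by zero beyond the tips, solves the heat equation on the line with a source that is controlled by concavity. Duhamel's formula then gives the parabolic and intermediate asymptotics together, without barriers, cut-off functions or an alternative between dominant modes. The tip asymptotics follow from Hamilton's Harnack inequality, without the theory of $\kappa$-solutions.
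\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A geometric flow is \emph{ancient} when its interval of existence is unbounded from below, and \emph{eternal} when this interval is the whole line. Such flows are the models for singularities, so one would like to list them. For the \emph{2-dimensional Ricci flow}, Daskalopoulos, Hamilton and Sesum \cite{DHS} found all the compact ones. For \emph{mean curvature flow}, Angenent, Daskalopoulos and Sesum computed the asymptotics of symmetric ancient ovals in \cite{ADS1}, and built a uniqueness theorem on them in \cite{ADS2}.

\sk

Our subject is the \emph{3-dimensional Ricci flow}
\[
\pd_t g=-2\,\ric \qquad \text{on } S^3\times(-\infty,T),
\]
where $T$ is the singular time. Perelman \cite{Pe} constructed a solution which is not round. Brendle, Daskalopoulos and Sesum \cite{BDS} proved that it is the only non-round $\kappa$-noncollapsed one, after Brendle \cite{Br} had settled the corresponding problem on non-compact manifolds. Their proof starts from sharp asymptotics as $t\to-\infty$. These were first obtained by Angenent, Daskalopoulos and Sesum \cite{ADS} for \emph{rotationally and reflection symmetric} solutions, that is, for
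\[
g=\phi(x,t)^2\,dx^2+\psi(x,t)^2\,g_{\rm can}\qquad\text{on }(-1,1)\times S^2,
\]
with $\phi$ and $\psi$ even in $x$. The two points $x=\pm1$ are the \emph{tips}. Let $s=\int_0^x\phi\,dx'$ be the signed distance from the equator, and define the rescaled profile $u(\sigma,\tau)$ by
\[
u=\frac{\psi}{\sqrt{T-t}},\qquad \sigma=\frac{s}{\sqrt{T-t}},\qquad \tau=-\log(T-t).
\]
The tips lie at $s=\pm s_+(t)$, or $\sigma=\pm\sigma_+(\tau)$. The purpose of this paper is to give a simpler proof of the main result of \cite{ADS}.

\begin{theorem}\label{thm-main}
Suppose that $(S^3,g(t))$ is a rotationally and reflection symmetric ancient Ricci flow other than a shrinking round sphere. Then the following statements hold as $t\to-\infty$.
\begin{enumerate}
\item[(i)] Uniformly on each bounded interval $|\sigma|\le L$,
\[
u(\sigma,\tau)=\sqrt2\,\Bigl(1-\frac{\sigma^2-2}{8|\tau|}\Bigr)+o(|\tau|^{-1}).
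\]
\item[(ii)] Uniformly for $z$ in each compact subset of $(-2,2)$,
\[
u\bigl(z\sqrt{|\tau|},\tau\bigr)\longrightarrow\sqrt{2-\frac{z^2}{2}}.
\]
\item[(iii)] For $t\ll-1$ the maximum $k(t)$ of the scalar curvature is attained at both tips. The flows $\bar g_t(t')=k(t)\,g(t+k(t)^{-1}t')$, based at either tip, converge smoothly to the Bryant soliton with maximal scalar curvature one. Moreover, if $d(t)$ is the diameter, then
\[
k(t)=(1+o(1))\,\frac{\log|t|}{|t|},\qquad d(t)=(4+o(1))\sqrt{|t|\log|t|}.
\]
\end{enumerate}
\end{theorem}

In \cite{ADS} the solution is also assumed to be $\kappa$-noncollapsed. We will not need this, since the symmetry controls the injectivity radius at the tips.

\sk

The proof in \cite{ADS} localizes the equation using the barriers that Brendle \cite{Br} built from singular steady solitons. It then establishes an alternative of Merle--Zaag type \cite{MZ} for a truncation of $u$, and excludes the case where the unstable mode dominates. The intermediate region requires a second barrier argument and the method of characteristics. The backward limit comes from Perelman's theory of $\kappa$-solutions, and the limit at the tips from the classification in \cite{Br}. Angenent, Brendle, Daskalopoulos and Sesum \cite{ABDS} removed the reflection symmetry within the same scheme, which is also followed in the higher dimensional work \cite{DDSZ}. Recently Bamler and Lai \cite{BL} obtained expansions to all orders in the parabolic region of general asymptotically cylindrical flows, by combining their PDE--ODI principle with a harmonic map heat flow gauge. We do not aim at the generality of these later works.

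\sk

Our proof uses none of these tools. The function $U=u^2-2$, continued by the constant $-2$ beyond the tips, satisfies
\[
U_\tau=U_{\sigma\sigma}-\frac\sigma2U_\sigma+U-N
\]
on the \emph{whole line}. The source $N$ is bounded, and by concavity it decays like the inverse square of the distance from the tips as one moves inwards. We measure errors in terms of
\begin{equation}\label{eq-ell}
\ell(\tau):=\inf_{\tau'\le\tau}\sigma_+(\tau').
\end{equation}
Duhamel's formula shows first that $U$ is close to a parabola with leading term $-\frac12a(\tau)\sigma^2$, where $a'=a^2$ up to an error. The same formula then carries this parabola \emph{all the way out to $|\sigma|=\ell$}. At times when $\ell=\sigma_+$ the radius vanishes there, which forces $a\ell^2\approx4$. This relation makes the errors negligible, so it replaces the search for a dominant mode, and (i) and (ii) follow at once. For (iii) we integrate Hamilton's Harnack tensor along a meridian. This shows both that $s_+(t)$ is concave and that limits at the tips are solitons.

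\sk

Several ideas are borrowed. The squared radius is treated as a solution of the heat equation with a source in \cite{ABDS}, where this serves to exclude the unstable modes. The equation $a'\approx a^2$ is the one found in \cite{ADS}, and its prototype occurs in the blow-up theory of semilinear heat equations \cite{FK,HV}. From that theory we also take the use of the explicit kernel with polynomial weights \cite{BK}, and of Duhamel's formula over a logarithmically long time to reach the intermediate scale \cite{HV}. Tracking the size of the cylindrical region together with the leading mode is close in spirit to \cite{BL}. The Harnack inequality is used to pass from the diameter to the tip curvature in \cite{ADS1,ABDS}. Finally, Appendix \ref{app-ratio} reproves and slightly extends a maximum principle argument of \cite{ADS}.

\sk

The \emph{organization} is the following. Section \ref{sec-prelim} lists the classical results we use, derives the equation for $U$, and identifies the backward limit. Section \ref{sec-parabolic} gives the expansion in the parabolic region in terms of $a$ and $\ell$. Section \ref{sec-intermediate} extends it to the intermediate region, determines $a$ and $\ell$, and proves (i) and (ii). Section \ref{sec-tip} proves (iii).

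\section{Preliminaries}\label{sec-prelim}

From now on $g(t)$ is as in Theorem \ref{thm-main}. We translate time so that $T=0$, which does not affect the statement. The letters $c$ and $C$ denote positive constants that may depend on the solution, but not on the point or the time.

\subsection{Classical results}
Besides the theorems of Hamilton and Bryant on steady solitons stated in Appendix \ref{app-bryant}, we use the following facts. They concern complete 3-dimensional Ricci flows with bounded curvature on compact time intervals.

\begin{enumerate}
\item[(F1)] \emph{Pinching and the strong maximum principle} \cite{Ha86,HaF,Iv}. A simply connected ancient solution has positive sectional curvature, unless some time slice is the product of a surface and a line. In particular, ancient solutions on $S^3$ have positive sectional curvature.
\sk
\item[(F2)] \emph{The Harnack inequality} \cite{HaH}. On an ancient solution with nonnegative sectional curvature, the tensor
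\begin{align*}
M_{ij}&:=\Delta R_{ij}-\tfrac12\nabla_i\nabla_jR+2R_{ikjl}R_{kl}-R_{ik}R_{kj}\\
&\phantom{:}=\pd_tR_{ij}+R_{ik}R_{kj}-\tfrac12\nabla_i\nabla_jR
\end{align*}
is nonnegative. Its trace is $\frac12R_t$, so $R_t\ge0$.
\sk
\item[(F3)] \emph{Shi's estimate} \cite{Sh}. If $|\Rm|\le K$ for $t\in[-1,0]$, then $|\nabla\Rm|\le C(K)$ at $t=0$.
\sk
\item[(F4)] \emph{Compactness} (\cite{HaC}; see also \cite[Appendix E]{KL}). Let $I$ be $(-\infty,0]$ or $\R$. Consider a sequence of pointed solutions on time intervals exhausting $I$, with a uniform curvature bound and a uniform lower bound for the injectivity radius at the base point at time $0$. Then a subsequence converges smoothly, in the pointed Cheeger--Gromov sense, to a complete solution on $I$.
\end{enumerate}

\subsection{Equations under rotational symmetry}
Let $\nu=\pd_s$. The sectional curvatures of the planes containing $\nu$ and of the plane orthogonal to $\nu$ are, respectively,
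\[
K_0=-\frac{\psi_{ss}}{\psi},\qquad K_1=\frac{1-\psi_s^2}{\psi^2}.
\]
The vector $\nu$ is an eigenvector of $\ric$ with eigenvalue $2K_0$, and $R=4K_0+2K_1$. With $x$ held fixed, the Ricci flow reads (see \cite{AK})
\begin{equation}\label{eq-flow}
\pd_t\,ds=-2K_0\,ds,\qquad \psi_t=\psi_{ss}-\frac{1-\psi_s^2}{\psi}.
\end{equation}

By (F1), $\psi$ is concave in $s$. Hence on $[0,s_+]$ it decreases to $0$, while the slope
\[
q:=|\psi_s|=|u_\sigma|
\]
increases from $0$ to $1$. Since $K_0=q_s/\psi$ there, we have
\begin{equation}\label{eq-concave}
\frac{q(s)}{\psi(0)}\le\int_0^sK_0\,ds'\le\frac{q(s)}{\psi(s)}\le\frac1{s_+-s}\qquad\text{for }0\le s<s_+.
\end{equation}
The last inequality says that the tangent line to $\psi$ at $s$ is nonnegative at $s_+$.

We now regard $\psi$ as a function of $(s,t)$, and \emph{we set $\psi=0$ and $q=1$ for $|s|>s_+(t)$}.

\begin{lemma}\label{lem-heat}
In the sense of distributions on $\R\times(-\infty,0)$,
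\begin{equation}\label{eq-heat}
(\pd_t-\pd_s^2)(\psi^2+2t)=-N,
\end{equation}
where $N$ is even in $s$, is continuous away from the tips, and satisfies
\begin{equation}\label{eq-N}
|N|\le4q^2\le 4\quad\text{on }\R,\qquad N\ge4q^2\,\frac{\psi(s,t)}{\psi(0,t)}\quad\text{for }|s|<s_+.
\end{equation}
\end{lemma}

\begin{proof}
At fixed $x$, \eqref{eq-flow} gives $(\psi^2)_t=(\psi^2)_{ss}-2$ and $s_t=-2\int_0^sK_0\,ds'$. So at fixed $s$, equation \eqref{eq-heat} holds between the tips with
\[
N=4\psi q\int_0^{|s|}K_0\,ds'.
\]
Beyond the tips it holds with $N=-2$. The function $\psi^2$ is smooth up to the curves $s=\pm s_+(t)$ from either side, and vanishes on them together with its first derivatives. Hence these curves contribute no singular term. The bounds \eqref{eq-N} follow from \eqref{eq-concave}.
\end{proof}

We keep the letters $q$ and $N$ for the same quantities as functions of $(\sigma,\tau)$. In these variables \eqref{eq-heat} becomes
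\begin{equation}\label{eq-U}
U_\tau=\cL U-N,\qquad\text{where}\quad U:=u^2-2,\quad \cL:=\pd_\sigma^2-\frac\sigma2\,\pd_\sigma+1.
\end{equation}
Let $G_\theta(y)=(4\pi\theta)^{-1/2}e^{-y^2/4\theta}$ be the heat kernel, write $G=G_1$, and set
\[
(e^{r\cL}\varphi)(\sigma):=e^r\,(G_{1-e^{-r}}*\varphi)(e^{-r/2}\sigma)\qquad\text{for }r>0.
\]
Note that $e^{r\cL}1=e^r$ and $e^{r\cL}(\sigma^2-2)=\sigma^2-2$. Since $\psi$ has compact support in $s$ and $N$ is bounded, Duhamel's formula applies to \eqref{eq-heat} on the time interval $[e^At,t]$ for every $A>0$. After rescaling it reads
\begin{equation}\label{eq-duhamel}
U(\cdot,\tau)=e^{A\cL}U(\cdot,\tau-A)-\int_0^Ae^{r\cL}N(\cdot,\tau-r)\,dr.
\end{equation}

We will follow the two moments
\[
a(\tau):=-\int_\R U\,G''\,d\sigma,\qquad b(\tau):=\int_\R U\,G\,d\sigma.
\]
The formal adjoint of $\cL$ with respect to $d\sigma$ annihilates $G''$ and fixes $G$. Thus \eqref{eq-U} gives
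\begin{equation}\label{eq-ab}
a'=\int_\R N\,G''\,d\sigma,\qquad b'=b-\int_\R N\,G\,d\sigma.
\end{equation}
Solving the second equation backward from $\tau=0$, we obtain
\begin{equation}\label{eq-b}
b(\tau)=e^\tau b(0)+\int_\tau^0e^{\tau-\tau'}\int_\R N(\sigma,\tau')\,G(\sigma)\,d\sigma\,d\tau'.
\end{equation}

\begin{lemma}\label{lem-bounded}
For all $\tau\le0$ and $\sigma\in\R$ we have $u\le C$ and
\begin{equation}\label{eq-slope}
q\le\frac{C}{1+(\sigma_+-|\sigma|)^+},
\end{equation}
where $y^+=\max\{y,0\}$.
\end{lemma}

\begin{proof}
By \eqref{eq-b} and $|N|\le4$, the integral $\int u^2G\,d\sigma=b+2$ is bounded. Since $u$ is $1$-Lipschitz in $\sigma$, its maximum $u(0,\tau)$ is bounded as well. Now \eqref{eq-slope} follows by adding the inequalities $q\le1$ and $q\cdot(\sigma_+-|\sigma|)^+\le u$, the second of which is part of \eqref{eq-concave}.
\end{proof}

With the bound $u\le C$ in hand, the maximum principle shows that
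\begin{equation}\label{eq-ratio}
k(t)\text{ is attained at the tips for }t\le-1,\qquad \lim_{t\to-\infty}\,\min_{S^3}\frac{K_0}{K_1}=0.
\end{equation}
The proof is in Appendix \ref{app-ratio}. It is the only place where we use that $g(t)$ is not round.

\subsection{The speed of the tips}
The geodesics issuing from a tip are the meridians. Therefore the distance between the tips and the injectivity radius at a tip both equal $2s_+$. Any two points can be joined through either tip, by paths whose lengths add up to $4s_+$. Hence $d(t)=2s_+(t)$. Define the speed
\[
V(t):=-s_+'(t)=\int_0^{s_+}\ric(\nu,\nu)\,ds .
\]
By \eqref{eq-concave}, this integral is concentrated near the tip:
\begin{equation}\label{eq-tail}
0\le V-\int_{s_+-\rho}^{s_+}\ric(\nu,\nu)\,ds\le\frac2\rho\qquad\text{for }0<\rho\le s_+.
\end{equation}

\begin{lemma}\label{lem-speed}
For all $t<0$,
\begin{equation}\label{eq-Vprime}
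V'(t)=\int_0^{s_+}M(\nu,\nu)\,ds\ge0.
\end{equation}
For $t\le-1$ we also have $s_+\sqrt k\ge1$ and $c\sqrt k\le V\le3\sqrt k$.
\end{lemma}

\begin{proof}
Let $\lambda=\ric(\nu,\nu)$. At fixed $x$ we have $\pd_t\nu=\lambda\nu$ and $\pd_t\,ds=-\lambda\,ds$, so
\[
\pd_t(\lambda\,ds)=\bigl((\pd_t\ric)(\nu,\nu)+\lambda^2\bigr)\,ds=\bigl(M(\nu,\nu)+\tfrac12R_{ss}\bigr)\,ds.
\]
By symmetry $R_s$ vanishes at the equator and at the tip. Integration and (F2) give \eqref{eq-Vprime}.

The other claims are scale invariant, so we may rescale to make $k(t)=1$ at the given time. Then $1=\int_0^{s_+}q_s\,ds=\int_0^{s_+}K_0\psi\,ds\le s_+^2$, and \eqref{eq-tail} with $\rho=1$ gives $V\le3$. By (F2) we have $R\le1$ at all earlier times, so $|\nabla\Rm|\le C$ by (F3). At the tip $\lambda=\frac13$ by \eqref{eq-ratio}. Hence $\lambda\ge\frac16$ within a fixed distance of the tip, and $V\ge c$.
\end{proof}

\subsection{Backward limit of the solution}

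\begin{proposition}\label{prop-limit}
As $\tau\to-\infty$ we have $\sigma_+(\tau)\to\infty$, and $u(\cdot,\tau)\to\sqrt2$ locally uniformly.
\end{proposition}

\begin{proof}
Since $V$ is nondecreasing, $|t|\,V(t)\le\int_t^0V\,dt'\le s_+(t)$. Therefore
\[
s_+\sqrt k\le Cs_+V\le C\sigma_+^2.
\]
Suppose that $\sigma_+$ stays bounded along a sequence $t_i\to-\infty$. The flows $\bar g_{t_i}(t')$ have $R\le1$ for $t'\le0$. At $t'=0$ they have bounded diameter, and injectivity radius at least $2$ at the tips. By (F4), a subsequence converges to an ancient solution on $S^3$. This limit has positive sectional curvature by (F1), which contradicts \eqref{eq-ratio}. Hence $\sigma_+\to\infty$.

Now \eqref{eq-slope} and \eqref{eq-N} show that $q$ and $N$ tend to zero locally uniformly. Thus $b\to0$ by \eqref{eq-b}, and $U-U(0,\tau)\to0$ locally uniformly. Since $U$ is bounded, integration against $G$ gives $b-U(0,\tau)\to0$. Hence $U\to0$ locally uniformly.
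\end{proof}

\section{Parabolic region asymptotics}\label{sec-parabolic}

In this section we show that $U$ is close to a parabola. By Proposition \ref{prop-limit}, the nonincreasing function $\ell(\tau)$ defined in \eqref{eq-ell} tends to infinity as $\tau\to-\infty$. Fix $\tau_0\le0$ such that $\ell(\tau)\ge2$ and $u(0,\tau)\ge1$ for $\tau\le\tau_0$. Our small parameter is the nondecreasing function
\[
\eps(\tau):=\ell(\tau)^{-2}+\sup_{\tau'\le\tau}|a(\tau')|.
\]
We write $\jb\sigma=1+|\sigma|$.

\begin{proposition}\label{prop-parabolic}
For all $\tau\le\tau_0$ and $\sigma\in\R$ we have $\eps\le C/\ell$ and
\begin{equation}\label{eq-parabola}
|N|\le C\eps^2\jb\sigma^{8},\qquad \Bigl|U-b+\frac a2(\sigma^2-2)\Bigr|\le C\eps^2\jb\sigma^{11}.
\end{equation}
Moreover,
\begin{equation}\label{eq-ode}
a'=a^2+o(\eps^2)\qquad(\tau\to-\infty).
\end{equation}
\end{proposition}

The proof consists of two applications of the following linear estimate.

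\begin{lemma}\label{lem-linear}
Let $m\ge0$, and let $\delta(\tau)$ be nondecreasing. If $|N|\le\delta(\tau)\jb\sigma^m$ on $\R\times(-\infty,\tau_0]$, then on the same set
\[
|U_\sigma+a\sigma|\le C_m\,\delta(\tau)\jb\sigma^{m+2}.
\]
\end{lemma}

\begin{proof}
Let $\varphi$ be an even function with $|\varphi|\le\jb\sigma^m$, and put
\[
D_r\varphi:=\pd_\sigma e^{r\cL}\varphi-\sigma\int_\R\varphi\,G''\,dy .
\]
We claim that
\begin{equation}\label{eq-kernel}
|D_r\varphi|\le C_m\jb\sigma^{m+2}\cdot
\begin{cases} r^{-1/2},&0<r\le1,\\ e^{-r/2},&r>1.\end{cases}
\end{equation}
The function $h(y,\theta)=(G_\theta*\varphi)(y)$ is even in $y$ and solves $h_\theta=h_{yy}$. Since $\jb{y-y'}\le\jb y\jb{y'}$, differentiating the kernel gives
\[
|\pd_y^jh|\le C_m\,\theta^{-j/2}\jb y^m\qquad\text{for }0<\theta\le1,\quad 0\le j\le4.
\]
In terms of $h$,
\[
D_r\varphi(\sigma)=e^{r/2}h_y(e^{-r/2}\sigma,1-e^{-r})-\sigma h_{yy}(0,1).
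\]
For $r\le1$ we estimate the two terms separately. For $r>1$ we use $h_y(0,\theta)=0$ and the mean value theorem to write
\[
D_r\varphi(\sigma)=\sigma\bigl(h_{yy}(\xi,1-e^{-r})-h_{yy}(0,1)\bigr),\qquad|\xi|\le e^{-r/2}|\sigma|.
\]
By the bounds on $h_{yyy}$ and $h_{yy\theta}=h_{yyyy}$, this is at most $C_m|\sigma|(|\xi|+e^{-r})\jb\sigma^m$ in absolute value. This proves \eqref{eq-kernel}.

Now differentiate \eqref{eq-duhamel} in $\sigma$, and integrate the first equation in \eqref{eq-ab} over $[\tau-A,\tau]$. Together they give
\[
U_\sigma(\cdot,\tau)+a(\tau)\sigma=D_AU(\cdot,\tau-A)-\int_0^AD_rN(\cdot,\tau-r)\,dr.
\]
Since $U$ is bounded, \eqref{eq-kernel} shows that the first term on the right tends to zero as $A\to\infty$. The integral is bounded by $C_m\delta(\tau)\jb\sigma^{m+2}$, because $\delta(\tau-r)\le\delta(\tau)$ and the right side of \eqref{eq-kernel} is integrable in $r$.
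\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-parabolic}]
For $|\sigma|\le\ell/2$ we have $q\le C/\ell$ by \eqref{eq-slope}, and elsewhere $q\le1\le2|\sigma|/\ell$. So $q\le C\jb\sigma/\ell$ on $\R$. Since $|U_\sigma|=2uq$ and $a=\int U_\sigma G'\,d\sigma$, we get $|a|\le C/\ell$, and hence $\eps\le C/\ell$. We also get $|N|\le C\ell^{-2}\jb\sigma^2$ from \eqref{eq-N}. Lemma \ref{lem-linear} then yields
\[
|U_\sigma|\le|a\sigma|+C\ell^{-2}\jb\sigma^4\le C\eps\jb\sigma^4.
\]

This improves the bound on $q$. For $|\sigma|\le\ell/2$, concavity gives $u\ge\frac12u(0,\tau)\ge\frac12$, so $q\le|U_\sigma|$. Elsewhere $q\le1\le4\sigma^2/\ell^2\le4\eps\sigma^2$. Thus $q\le C\eps\jb\sigma^4$ on $\R$, and the first estimate in \eqref{eq-parabola} follows. Applying Lemma \ref{lem-linear} again, we find
\begin{equation}\label{eq-gradient}
|U_\sigma+a\sigma|\le C\eps^2\jb\sigma^{10}.
\end{equation}
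The function $U-b+\frac a2(\sigma^2-2)$ has derivative $U_\sigma+a\sigma$, and its integral against $G$ is zero. So \eqref{eq-gradient} implies the second estimate in \eqref{eq-parabola}.

Finally, fix $\sigma$ and let $\tau\to-\infty$. By \eqref{eq-N}, Proposition \ref{prop-limit} and \eqref{eq-gradient},
\[
N=(4+o(1))\,q^2=\bigl(\tfrac12+o(1)\bigr)U_\sigma^2=\tfrac12a^2\sigma^2+o(\eps^2).
\]
Hence $\eps^{-2}(N-\frac12a^2\sigma^2)$ tends to zero pointwise, and it is bounded by $C\jb\sigma^8$. Since $\int\sigma^2G''\,d\sigma=2$, dominated convergence in \eqref{eq-ab} gives \eqref{eq-ode}.
\end{proof}

\section{Intermediate region asymptotics}\label{sec-intermediate}

To integrate \eqref{eq-ode} we need to know that $\eps$ is comparable to $a$. We will read this off from the intermediate region. The result of this section is the following.

\begin{proposition}\label{prop-intermediate}
As $\tau\to-\infty$ we have $a=(1+o(1))\,|\tau|^{-1}$ and $\eps=O(|\tau|^{-1})$. Both $\ell$ and $\sigma_+$ are equal to $(2+o(1))\sqrt{|\tau|}$, and
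\begin{equation}\label{eq-profile}
\sup_{|\sigma|\le\ell(\tau)}\Bigl|u^2-2+\frac{\sigma^2}{2|\tau|}\Bigr|\longrightarrow0.
\end{equation}
\end{proposition}

We first extend the parabola to the interval $|\sigma|\le\ell$. Note that $\eps\ell^2\ge1$ by the definition of $\eps$.

\begin{lemma}\label{lem-extend}
As $\tau\to-\infty$,
\[
\sup_{|\sigma|\le\ell(\tau)}\Bigl|U+\frac a2\,\sigma^2\Bigr|=o(\eps\ell^2).
\]
\end{lemma}

\begin{proof}
In this proof $\ell$ and $\eps$ are always evaluated at $\tau$, and $|\sigma|\le\ell$. Fix $\eta\in(0,1)$. We apply \eqref{eq-duhamel} with $A$ defined by
\[
e^A=\eta\,\ell^2,
\]
so that $0<A\le2\log\ell$ when $\tau$ is sufficiently negative. Constants that depend on $\eta$ are written $C_\eta$.

\sk
\noindent\emph{The source term.} For $r>0$, the point $y_0=e^{-r/2}\sigma$ satisfies
\[
\sigma_+(\tau-r)-|y_0|\ge(1-e^{-r/2})\,\ell\ge\tfrac13\,\ell\min\{r,1\}.
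\]
Moving from $y_0$ to $y_0-y$ decreases the denominator in \eqref{eq-slope} at most by the factor $\jb y$. Hence, by \eqref{eq-N},
\[
|N(y_0-y,\tau-r)|\le\frac{C\jb y^2}{(1+\ell\min\{r,1\})^2}\qquad\text{for all }y\in\R.
\]
We integrate against $G_{1-e^{-r}}(y)\,dy$, and then in $r$, treating $r\le1$ and $r\ge1$ separately. This gives
\[
\int_0^A\bigl|e^{r\cL}N(\cdot,\tau-r)\bigr|(\sigma)\,dr
\le\int_0^A\frac{Ce^r\,dr}{(1+\ell\min\{r,1\})^2}\le\frac C\ell+C\eta.
\]

\noindent\emph{The initial term.} We use \eqref{eq-parabola} at time $\tau-A$. Since $\eps(\tau-A)\le\eps$ and $|e^{-A/2}\sigma|\le\eta^{-1/2}$, we obtain
\[
\Bigl|e^{A\cL}U(\cdot,\tau-A)(\sigma)-e^Ab(\tau-A)+\frac{a(\tau-A)}2(\sigma^2-2)\Bigr|\le C_\eta\,\eps^2\ell^2 .
\]
By \eqref{eq-ode}, we also have $|a(\tau)-a(\tau-A)|\le C\eps^2\log\ell$.

\sk
Now subtract from \eqref{eq-duhamel} its value at $\sigma=0$. The terms independent of $\sigma$ cancel, and we are left with
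\[
\Bigl|U(\sigma,\tau)+\frac{a(\tau)}2\sigma^2\Bigr|\le|U(0,\tau)|+\frac C\ell+C\eta+C_\eta\,\eps^2\ell^2\log\ell.
\]
Divide by $\eps\ell^2\ge1$ and let $\tau\to-\infty$. We know that $U(0,\tau)\to0$, and $\eps\log\ell\to0$ because $\eps\le C/\ell$. So the upper limit is at most $C\eta$, and $\eta$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-intermediate}]
At $\sigma=\ell$, Lemma \ref{lem-extend} reads
\begin{equation}\label{eq-endpoint}
a\ell^2=4-2u(\ell,\tau)^2+o(\eps\ell^2).
\end{equation}
In particular $|a|\le C\ell^{-2}+\frac12\eps$ for $\tau\ll-1$. The right side is nondecreasing in $\tau$, so it also bounds $\sup_{\tau'\le\tau}|a(\tau')|$. It follows that
\begin{equation}\label{eq-eps}
\eps\le C\ell^{-2}.
\end{equation}
Thus the errors in Lemma \ref{lem-extend} and in \eqref{eq-endpoint} are $o(1)$, and $a\ell^2\le4+o(1)$.

We turn to the opposite inequality. Since $\sigma_+$ is continuous and tends to infinity as $\tau\to-\infty$, the infimum in \eqref{eq-ell} is attained at some $\bar\tau\le\tau$. Then $\ell$ is constant on $[\bar\tau,\tau]$ and $u(\ell,\bar\tau)=0$. So \eqref{eq-endpoint} at time $\bar\tau$ gives
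\[
a(\bar\tau)\,\ell^2=4+o(1).
\]
By \eqref{eq-ode} and \eqref{eq-eps}, we have $a'>0$ at every sufficiently negative time at which $a\ell^2\ge1$. Hence $a$ increases on $[\bar\tau,\tau]$, and $a(\tau)\ell^2\ge4-o(1)$. We have proved that
\[
a\ell^2\longrightarrow4.
\]

Consequently $a>0$ and $\eps\le Ca$ for $\tau\ll-1$, and \eqref{eq-ode} becomes $(1/a)'=-1+o(1)$. Integration gives the asymptotics of $a$, and with them those of $\eps$ and $\ell$. Lemma \ref{lem-extend} now gives \eqref{eq-profile}. Finally, \eqref{eq-endpoint} shows that $u(\ell,\tau)\to0$, whereas concavity gives
\[
u(\ell,\tau)\ge\Bigl(1-\frac{\ell}{\sigma_+}\Bigr)u(0,\tau)\ge1-\frac{\ell}{\sigma_+}\ge0.
\]
Hence $\ell/\sigma_+\to1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}, parts {\rm (i)} and {\rm (ii)}]
Part (ii) follows from \eqref{eq-profile} and the asymptotics of $\ell$. For part (i), Propositions \ref{prop-parabolic} and \ref{prop-intermediate} give $\int|N|\,G\,d\sigma=O(|\tau|^{-2})$. Therefore $b=O(|\tau|^{-2})$ by \eqref{eq-b}. On $|\sigma|\le L$, estimate \eqref{eq-parabola} now becomes
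\[
u^2=2-\frac{\sigma^2-2}{2|\tau|}+o(|\tau|^{-1}),
\]
and we take the square root.
\end{proof}

\section{Tip region asymptotics}\label{sec-tip}

Since $s_+=\sigma_+\sqrt{|t|}$, Proposition \ref{prop-intermediate} gives
\begin{equation}\label{eq-diameter}
d(t)=2s_+(t)=(4+o(1))\sqrt{|t|\log|t|}.
\end{equation}
The concavity of $s_+$ allows us to differentiate this relation.

\begin{lemma}\label{lem-V}
As $t\to-\infty$, we have $V(t)^2=(1+o(1))\,|t|^{-1}\log|t|$.
\end{lemma}

\begin{proof}
Since $V=-s_+'$ is nondecreasing, for every $\eta\in(0,1)$ we have
\[
\frac{s_+((1+\eta)t)-s_+(t)}{\eta|t|}\le V(t)\le\frac{s_+(t)-s_+((1-\eta)t)}{\eta|t|}.
\]
Divide by $\sqrt{|t|^{-1}\log|t|}$. By \eqref{eq-diameter}, the outer terms then converge to $2(\sqrt{1+\eta}-1)/\eta$ and $2(1-\sqrt{1-\eta})/\eta$. Both numbers tend to $1$ as $\eta\to0$.
\end{proof}

It remains to identify the limit at the tips and to compare $V$ with $k$.

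\begin{proposition}\label{prop-tip}
As $t\to-\infty$, the flows $\bar g_t$, based at a tip, converge to the Bryant soliton with maximal scalar curvature one. Moreover, $V(t)/\sqrt{k(t)}\to1$.
\end{proposition}

\begin{proof}
It suffices to prove both claims along a subsequence of an arbitrary sequence $t_i\to-\infty$. Put $k_i=k(t_i)$ and $g_i=\bar g_{t_i}$. By Lemmas \ref{lem-speed} and \ref{lem-V},
\[
c\,\frac{\log|t|}{|t|}\le k(t)\le C\,\frac{\log|t|}{|t|}\qquad\text{for }t\ll-1.
\]
Hence $k_i|t_i|\to\infty$, and for $t'\le\frac12k_i|t_i|$ the scalar curvature of $g_i(t')$ is at most $k(t_i/2)/k_i\le C$. The injectivity radius of $g_i(0)$ at the tip is $2s_+(t_i)\sqrt{k_i}$, which tends to infinity. We may therefore apply (F4) and take the limit in the normal coordinates of $g_i(0)$ at the tip. We obtain a complete eternal solution $g_\infty$ on $\R^3$ with bounded curvature, which is rotationally symmetric about the origin. At each time its scalar curvature is maximal at the origin, and this maximum is $1$ at time $0$.

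Fix $B>0$. Integrating \eqref{eq-Vprime} in time and rescaling, we find
\[
\int_{-B}^B\int M_{g_i}(\nu,\nu)\,ds\,dt'=\frac{V(t_i+B/k_i)-V(t_i-B/k_i)}{\sqrt{k_i}},
\]
where the inner integral runs along a meridian of $g_i(t')$ from the equator to the tip. Since $B/k_i=o(|t_i|)$ and $V(t_i)\le3\sqrt{k_i}$, Lemma \ref{lem-V} shows that the right side tends to zero. The integrand is nonnegative by (F2). Hence $M_{g_\infty}(\nu,\nu)=0$ along every ray from the origin, at all times.

At the origin every direction is radial, so there $R_t=2\operatorname{tr}M=0$. Thus the scalar curvature of $g_\infty$ equals $1$ at the origin for all times, and is at most $1$ everywhere. By Corollary \ref{cor-bryant}, $g_\infty$ is the Bryant soliton with maximal scalar curvature one.

Finally, apply \eqref{eq-tail} to $g_i(0)$ and let $i\to\infty$. For every $\rho>0$ this gives
\[
\limsup_{i\to\infty}\,\Bigl|\frac{V(t_i)}{\sqrt{k_i}}-\int_0^\rho\ric_{g_\infty(0)}(\nu,\nu)\,d\rho'\Bigr|\le\frac2\rho,
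\]
where $\rho'$ is the distance from the origin. By Corollary \ref{cor-bryant}, the integral tends to $1$ as $\rho\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}, part {\rm (iii)}]
The location of the maximum is given by \eqref{eq-ratio}, and the diameter by \eqref{eq-diameter}. Proposition \ref{prop-tip} gives the convergence, and together with Lemma \ref{lem-V} it gives the asymptotics of $k(t)$.
\end{proof}

\appendix

\section{The Bryant soliton}\label{app-bryant}

A \emph{steady gradient soliton} is a Ricci flow which evolves by diffeomorphisms and satisfies $\ric=\nabla^2f$ for some function $f$. The contracted Bianchi identity implies that $R+|\nabla f|^2$ is constant on such a solution (see \cite{HaF}). We use two classical theorems.

\begin{theorem}[Hamilton \cite{HaE}]\label{thm-eternal}
Consider a complete, simply connected, eternal Ricci flow with uniformly bounded curvature and positive curvature operator. If its scalar curvature attains its maximum over space and time, then it is a steady gradient soliton.
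\end{theorem}

\begin{theorem}[Bryant \cite{Bry}; see also {\cite[Chapter 1]{CCG}}]\label{thm-bryant}
On $\R^3$ there is, up to scaling, exactly one complete non-flat rotationally symmetric steady gradient soliton. Its scalar curvature tends to zero at spatial infinity.
\end{theorem}

\begin{corollary}\label{cor-bryant}
Let $g_\infty$ be a complete, eternal, rotationally symmetric Ricci flow on $\R^3$ with bounded curvature. Assume that $R\le1$ everywhere, with equality at the origin at all times. Then $g_\infty$ is the Bryant soliton with maximal scalar curvature one, and along a ray from the origin
\[
\int_0^\infty\ric(\nu,\nu)\,d\rho=1.
\]
\end{corollary}

\begin{proof}
All sectional curvatures at the origin equal $\frac16$, so no time slice splits off a line. By (F1) the sectional curvature is positive, and in dimension three so is the curvature operator. By Theorem \ref{thm-eternal}, $g_\infty$ is a steady gradient soliton. After averaging over rotations we may assume that its potential $f$ is radial, and Theorem \ref{thm-bryant} identifies the soliton. Since $\nabla f=0$ at the origin, we have $R+|\nabla f|^2=1$. Therefore
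\[
\int_0^\rho\ric(\nu,\nu)\,d\rho'=f'(\rho)=\sqrt{1-R(\rho)}\longrightarrow1\qquad(\rho\to\infty).\qedhere
\]
\end{proof}

\section{The ratio of the sectional curvatures}\label{app-ratio}

Here we prove \eqref{eq-ratio}, using only \eqref{eq-flow}, the positivity of the curvature and Lemma \ref{lem-bounded}. The function $Q=K_0/K_1$ is positive and continuous on $S^3\times(-\infty,0)$. It is smooth away from the tips, and equals $1$ at the tips. The first assertion of the next lemma and its proof are due to Angenent, Daskalopoulos and Sesum \cite[Appendix B]{ADS}. The second could be deduced from \cite{BHS}, but it comes out of the same computation.

\begin{lemma}
For $t\le-1$ we have $Q\le1$, and the scalar curvature is maximal at the tips. Moreover, $\min_{S^3}Q\to0$ as $t\to-\infty$.
\end{lemma}

\begin{proof}
Time derivatives are taken at fixed $x$. We have $\Delta=\pd_s^2+2\psi^{-1}\psi_s\,\pd_s$ on radial functions, and
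\begin{equation}\label{eq-K1s}
(K_1)_s=\frac{2\psi_s}{\psi}\,(K_0-K_1).
\end{equation}
From \eqref{eq-flow} we get $(\psi_s)_t=\psi_{sss}+K_1\psi_s$, which leads to the first of the equations
\begin{align*}
(\pd_t-\Delta)K_1&=2K_0^2+2K_1^2+4q^2\psi^{-2}(K_0-K_1),\\
(\pd_t-\Delta)K_0&=2K_0^2+2K_0K_1-2q^2\psi^{-2}(K_0-K_1).
\end{align*}
The second follows from the first and $(\pd_t-\Delta)R=2|\ric|^2$. For the quotient we obtain
\[
|t|\,\bigl(Q_t-\Delta Q-2(\log K_1)_s\,Q_s\bigr)=(1-Q)\,\Lambda,
\]
where
\[
\Lambda:=\frac2{u^2}\Bigl((1-q^2)\,Q^2+q^2(1+2Q)\Bigr)\ge c\min\{Q,Q^2\}\qquad\text{for }\tau\le0
\]
by Lemma \ref{lem-bounded}. An extreme value of $Q$ other than $1$ is attained away from the tips. So for $\tau\le0$ the maximum principle gives, almost everywhere,
\begin{align*}
\frac{d}{d\tau}Q_{\max}&\le-c\,(Q_{\max}-1)^2&&\text{while }Q_{\max}>1,\\
\frac{d}{d\tau}Q_{\min}&\ge c\,Q_{\min}^2(1-Q_{\min})&&\text{while }Q_{\min}<1.
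\end{align*}

If $Q_{\max}>1$ at some $\tau\le0$, the first inequality makes $Q_{\max}$ blow up in finite backward time, which is impossible. Hence $Q\le1$. By \eqref{eq-K1s}, $K_1$ is then nondecreasing from the equator to each tip. Since $R\le6K_1$ with equality at the tips, $R$ is maximal there.

If $Q\equiv1$ at some time, then \eqref{eq-K1s} shows that the metric is round at that time, and hence at all later times. Our solution is not a shrinking round sphere, so $Q_{\min}(\tau_1)<1$ for some $\tau_1\le0$. The second inequality then holds for all $\tau\le\tau_1$, and it forces $Q_{\min}\to0$ as $\tau\to-\infty$.
\end{proof}

\end{document}
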